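\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\height}{height}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\mm}{\mathfrak m}
\newcommand{\PP}{\mathbb P}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Question}[Theorem]{Question}

\begin{document}

\title[Koszul algebras of bounded deviation]{Koszul algebras of bounded
deviation and the multiplicities of quadratic algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The deviation of an algebra is the number of its defining equations minus its
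codimension. We prove that, in characteristic zero, a Koszul algebra of
deviation $d$ is obtained from a Koszul algebra with at most $22d^6$ equations
by factoring out a regular sequence of quadrics. For tangent cones of numerical
semigroup rings this holds in any characteristic other than two. As a
consequence, in each deviation there are finitely many Betti tables up to
quadric sections, and large multiplicities of Koszul algebras are very sparse.
In contrast, every integer from $n+1$ up to a constant multiple of $2^n$ is the
cardinality of a set of points in $\PP^n$ with quadratic ideal. We also show
that every integer from $n$ to $2^{n-o(n)}$ is the multiplicity of a Koszul
numerical semigroup with $n$ generators.
\end{abstract}

\maketitle

\section*{Introduction}

Let $K$ be an infinite field, $S=K[x_1,\dots,x_n]$, and $R=S/I$, where $I$ is a
graded ideal containing no linear forms. One calls $R$ {\em quadratic} if $I$
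is generated in degree $2$, and {\em Koszul} if the minimal free resolution of
$K$ over $R$ is linear. Koszul algebras are quadratic. Quadratic monomial
ideals and regular sequences of quadrics define Koszul algebras. We refer to
\cite{PP} for the general theory.

The {\em deviation} of $R$ is $d=\mu(I)-\height I$, where $\mu(I)$ is the
minimal number of generators. It is zero for complete intersections and one for
almost complete intersections. Factoring out a quadric that is regular on $R$
preserves both the deviation and the Koszul property. Thus any one Koszul
algebra gives rise, after adding variables, to Koszul algebras of the same
deviation and of arbitrarily large codimension. Our main result says that all
Koszul algebras of given deviation and large codimension arise in this way.

For $d=1$ this is a theorem of Mastroeni \cite{Mas}: a Koszul almost complete
intersection is defined either by two quadrics with a common factor or by the
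$2$-minors of a $3\times2$ matrix of linear forms, together with a regular
sequence of quadrics modulo these. The structure theorems in \cite{BHI} and
\cite{MM} concern algebras with at most four equations. To our knowledge no
result of this kind was available for all Koszul algebras of a deviation
$d\geq2$.

\medskip

Our motivation comes from the paper \cite{HS} of Herzog and Stamate. A
numerical semigroup $H$ is called quadratic, or Koszul, if the tangent cone
$\gr_\mm K[H]=S/I_H^*$ is so. Here $I_H^*$ is the ideal of initial forms of the
toric ideal $I_H$. They prove that the multiplicity of a quadratic semigroup
with $n$ minimal generators satisfies $n\leq e(H)\leq 2^{n-1}$, and that the
same bounds hold for quadratic Cohen--Macaulay local rings of dimension one.
They describe the Koszul semigroups of deviation zero and, for Cohen--Macaulay
tangent cones, find a gap below $2^{n-1}$. In \cite[Question 2.16]{HS} they ask
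which multiplicities occur for quadratic, or for Koszul, semigroups.

In Section~\ref{sec:deviation} we prove the structure theorem,
Theorem~\ref{thm:main}. It bounds the number of equations that cannot be split
off as a regular sequence, in terms of $d$ and of the number of linear syzygies
of $I$. The latter number is in turn bounded in terms of $d$. For semigroups
this last step is elementary. For general algebras in characteristic zero we
derive it from the Eisenbud--Green--Harris conjecture \cite{EGH}, proved in the
preprint \cite{OAI}. It follows that in each deviation there are only finitely
many Betti tables up to quadric sections, see Corollary~\ref{cor:betti}.

The proof uses the homotopy Lie algebra of $R$. The relation between its
central elements and regular sequences goes back to Avramov \cite{Av89} and,
for Koszul algebras, to L\"ofwall \cite{Lo94}. The description of Koszul
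homology by this Lie algebra can be found in \cite{FL}. What is new is the
argument showing that almost all elements of degree two are central.

In Section~\ref{sec:multiplicity} we deduce that the odd part of the
multiplicity of a Koszul semigroup is bounded in terms of its deviation.
Moreover, for any $\delta>0$, the number of multiplicities of Koszul semigroups
above $(\frac12+\delta)2^{n-1}$ is bounded independently of $n$. In
Section~\ref{sec:chains} we show that there are no gaps at all below
$2^{n-o(n)}$. The construction is based on the addition chains of Brauer
\cite{Br}.

In Section~\ref{sec:points} we show that the Koszul hypothesis is essential.
Every integer $e\geq2$ is the multiplicity of a quadratic algebra of absolutely
bounded deviation, and the multiplicities of quadratic Cohen--Macaulay local
rings of dimension one and embedding dimension $n$ fill the whole range from
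$n$ to a constant multiple of $2^n$. For rings this answers the question of
Herzog and Stamate up to a constant factor. For semigroups we only reach
$2^{n-o(n)}$, and a complete list of their multiplicities remains unknown.

\section{Koszul algebras of given deviation}
\label{sec:deviation}

In this section and the next, $K$ has characteristic different from $2$. For a
quadratic algebra $R=S/I$ we write
\[
g=\dim_K I_2,\qquad c=\height I,\qquad d=g-c,\qquad b=\beta_{2,3}^S(R).
\]
Thus $b$ is the dimension of the kernel of $S_1\otimes I_2\to S_3$. We consider
the following condition.
\begin{itemize}
\item[$(*)$] $I$ has the Hilbert function of a monomial ideal that contains
$x_1^2,\dots,x_c^2$.
\end{itemize}

\begin{Theorem}
\label{thm:main}
Let $R=S/I$ be Koszul. Then $I=I'+(f_1,\dots,f_z)$, where $R'=S/I'$ is a Koszul
algebra of deviation $d$, the quadrics $f_1,\dots,f_z$ form a regular sequence
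on $R'$, and
\[
\mu(I')\leq b(b^2+b+2bd+d).
\]
If $(*)$ holds, then $\mu(I')\leq 22d^6$. This is the case if $K$ has
characteristic zero, or if $R=\gr_\mm K[H]$ for a numerical semigroup $H$.
\end{Theorem}

We first deal with condition $(*)$.

\begin{Lemma}
\label{lem:star}
Let $R$ be quadratic.
\begin{enumerate}
\item[{\em (a)}] Condition $(*)$ holds if $K$ has characteristic zero, or if
$R=\gr_\mm K[H]$.
\item[{\em (b)}] If $(*)$ holds, then $b\leq 2d+\binom d2\leq 2d^2$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) The main theorem of \cite{OAI} states that, in characteristic zero, a
graded ideal containing a regular sequence of forms of degrees
$2\leq d_1\leq\dots\leq d_c$ has the Hilbert function of a monomial ideal
containing $x_1^{d_1},\dots,x_c^{d_c}$. It applies because $I$ contains a
regular sequence of $c$ quadrics.

For semigroups we argue as in \cite[Section 1]{HS}. Let $a_1<\dots<a_n$ be the
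minimal generators of $H$, so that $c=n-1$. For $i\geq2$ the ideal $I_H^*$
contains $x_i^{a_1}$, the initial form of $x_i^{a_1}-x_1^{a_i}$. Hence $x_i^2$
occurs in some quadric of $I_H^*$, which we may take to be $H$-homogeneous. The
other monomials of this quadric are of the form $x_jx_k$ with $a_j+a_k=2a_i$
and $j<i<k$. So the initial ideal of $I_H^*$ for the reverse lexicographic
order with $x_n>\dots>x_1$ contains $x_2^2,\dots,x_n^2$. Renumbering the
variables gives $(*)$.

(b) Let $J$ be a monomial ideal as in $(*)$. Then $J_2$ is spanned by
$x_1^2,\dots,x_c^2$ and $d$ further monomials, and
\[
b=ng-\dim I_3=ng-\dim J_3\leq ng-\dim S_1J_2 .
\]
The right hand side is the number of independent linear syzygies of these $g$
monomials. It is at most the number of pairs of them with a common variable,
and there are at most $2d+\binom d2$ such pairs.
\end{proof}

From now on $R$ is Koszul. We recall some standard facts, see
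\cite[Chapters 1, 2]{PP} and \cite[Section 10]{Av98}. Put $V=S_1^*$. The
quadratic dual $U=R^!$ is the quotient of the tensor algebra of $V$ by the
symmetric $2$-tensors orthogonal to $I_2$. It is Koszul, its Hilbert series
satisfies $H_R(t)H_U(-t)=1$, and $U\cong\Ext_R(K,K)$. Moreover $U$ is the
enveloping algebra of a graded Lie superalgebra
$L=\bigoplus_{i\geq1}L_i\subset U$, the {\em homotopy Lie algebra} of $R$, with
bracket
\[
[u,v]=uv-(-1)^{\deg u\deg v}vu .
\]
It is generated by $L_1=V$, so $L_{i+1}=[V,L_i]$. We have $L_2=I_2^*$, and for
$v\in V$ the element $v^2=\frac12[v,v]$ is the functional $q\mapsto q(v)$. By
the Poincar\'e--Birkhoff--Witt theorem, the enveloping algebra of a graded Lie
superalgebra is free over that of any graded subalgebra.

The proof of Theorem~\ref{thm:main} rests on three lemmas.

\begin{Lemma}
\label{lem:height}
Let $W\subset S_1$ be a subspace and $D\subset V$ its orthogonal. Then
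\[
\dim L_2/[D,D]=\dim\bigl(I_2\cap(W)\bigr)\leq d+\dim W .
\]
\end{Lemma}

\begin{proof}
The space $[D,D]$ is spanned by the elements $v^2$ with $v\in D$. Its
orthogonal consists of the quadrics in $I$ vanishing on $D$, so it equals
$I_2\cap(W)$. If this space has dimension $p$, then $I$ is contained in an
ideal generated by $W$ and $g-p$ quadrics. Krull's theorem gives
$c\leq\dim W+g-p$.
\end{proof}

For $\sigma\in L_3^*$ and $y\in L_2$ we denote by $\sigma_y\in S_1$ the linear
form $v\mapsto\sigma([v,y])$. Since $L_3=[V,L_2]$, this identifies $L_3^*$ with
a subspace of $\Hom_K(L_2,S_1)$.

\begin{Lemma}
\label{lem:dimensions}
We have $\dim L_3\leq b$ and $\dim L_4\leq\binom{b+1}2+bd$.
\end{Lemma}

\begin{proof}
Let $q_1,\dots,q_g$ and $y_1,\dots,y_g$ be dual bases of $I_2$ and $L_2$. For
$\sigma\in L_3^*$ and $v\in V$ we have
\[
\sum_k\sigma_{y_k}(v)\,q_k(v)=\sigma([v,v^2])=0 .
\]
So $\sigma\mapsto\sum_k\sigma_{y_k}\otimes q_k$ embeds $L_3^*$ in the space of
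linear syzygies of $I$. This gives the first inequality.

For a subspace $E\subset\Hom_K(L_2,S_1)$ let $T(E)$ be the space of all tensors
$\sum_j\ell_j\otimes\sigma^j\in S_1\otimes E$ such that
$\sum_j\ell_j\sigma^j_y\in I_2$ for every $y\in L_2$. Since $L_4=[V,L_3]$, the
space $L_4^*$ embeds in $S_1\otimes L_3^*$. Suppose that $\varphi\in L_4^*$
corresponds to $\sum_j\ell_j\otimes\sigma^j$. For $y\in L_2$ and $v\in V$ we
get
\[
\sum_j\ell_j(v)\,\sigma^j_y(v)=\varphi([v,[v,y]])=\varphi([v^2,y])
=\sum_k\varphi([y_k,y])\,q_k(v).
\]
Hence $L_4^*\subset T(L_3^*)$. It remains to show that
\begin{equation}
\label{eq:T}
\dim T(E)\leq\binom{p+1}2+pd,\qquad\text{where }p=\dim E .
\end{equation}
We use induction on $p$, the case $p=0$ being clear. Choose $y\in L_2$ such
that $W=\{\sigma_y:\sigma\in E\}$ has dimension $r>0$, and let $E'$ be the
kernel of the evaluation map $E\to W$. The induced map $T(E)\to S_1\otimes W$
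has kernel $T(E')$. Multiplication $S_1\otimes W\to S_2$ has a kernel of
dimension $\binom r2$, and it sends the image of $T(E)$ into $I_2\cap(W)$. By
Lemma~\ref{lem:height},
\[
\dim T(E)\leq\dim T(E')+\binom r2+r+d .
\]
As $\binom{p-r+1}2+\binom{r+1}2\leq\binom{p+1}2$, this proves \eqref{eq:T}.
\end{proof}

The Koszul property enters the argument through the next lemma.

\begin{Lemma}
\label{lem:square}
If $w\in L_3$ and $[w,w]=0$, then $w=0$.
\end{Lemma}

\begin{proof}
Let $B$ be the enveloping algebra of the ideal $L_{\geq2}$. Then $U$ is free
over $B$, and $U\otimes_BK=\bigwedge V$. Hence
\[
\Tor^B(K,K)\cong\Tor^U\bigl(K,\textstyle\bigwedge V\bigr).
\]
Since $U$ is Koszul, the $U$-module $K$ has a free resolution with terms
$R_i^*\otimes U$. Tensoring it with $\bigwedge V$ gives the graded dual of the
Koszul complex of $R$ on $x_1,\dots,x_n$. Its homology is dual to
$\Tor^S(R,K)$, and thus has finite total dimension; compare \cite{FL}.
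Therefore $K$ has a finite free resolution over $B$.

Suppose that $w\neq0$. Then $Kw$ is a subalgebra of $L_{\geq2}$ with enveloping
algebra $K[w]/(w^2)$, and $B$ is free over this ring. So $K$ has finite
projective dimension over $K[w]/(w^2)$, which is false.
\end{proof}

We can now prove the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $h=\dim L_4$. We claim that any subspace $Y\subset L_2$ with $[V,Y]\neq0$
contains a subspace $Y'$ with
\begin{equation}
\label{eq:step}
\dim Y/Y'\leq 2h+d\qquad\text{and}\qquad[V,Y']\subsetneq[V,Y].
\end{equation}

Choose $0\neq w\in[V,Y]\subset L_3$. Let $D=\{v\in V:[v,w]=0\}$, and let
$W\subset S_1$ be its orthogonal. Then $\dim W\leq h$, because
$[V,w]\subset L_4$. The centralizer of $w$ is a subalgebra containing $D$, so
it contains $[D,[D,D]]$. By Lemma~\ref{lem:square} it does not contain $w$.
Hence there exists $\sigma\in L_3^*$ that vanishes on $[D,[D,D]]$ and has
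$\sigma(w)\neq0$. We set
\[
Y'=\{y\in Y\cap[D,D]:\sigma_y=0\}.
\]
By Lemma~\ref{lem:height}, the space $Y\cap[D,D]$ has codimension at most $d+h$
in $Y$. For $y\in[D,D]$ the form $\sigma_y$ vanishes on $D$, that is,
$\sigma_y\in W$. So $Y'$ has codimension at most $h$ in $Y\cap[D,D]$. Finally
$\sigma$ vanishes on $[V,Y']$, hence $w\notin[V,Y']$. This proves
\eqref{eq:step}.

We start with $Y=L_2$ and apply \eqref{eq:step} repeatedly. After at most
$\dim L_3$ steps we reach a subspace $Z\subset L_2$ with $[V,Z]=0$. By
Lemma~\ref{lem:dimensions},
\[
\dim L_2/Z\leq b(2h+d)\leq b(b^2+b+2bd+d).
\]
Let $I'$ be the ideal generated by $Z^\perp\subset I_2$, let $R'=S/I'$, and
choose $f_1,\dots,f_z$ completing a basis of $Z^\perp$ to a basis of $I_2$.
Then $\mu(I')=\dim L_2/Z$ and $z=\dim Z$.

The rest of the argument is the known passage from central elements to regular
sequences, compare \cite{Lo94}. The space $Z$ is central in $U$, since $V$
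generates $U$. As $U$ is free over the polynomial ring $K[Z]$, a basis of $Z$
is a regular sequence in $U$. The quotient of a Koszul algebra by a central
nonzerodivisor of degree $2$ is Koszul \cite[Chapter 2, Section 5]{PP}. Hence
$U'=U/(Z)$ is Koszul, and $H_{U'}(t)=(1-t^2)^zH_U(t)$. By construction $U'$ is
the quadratic dual of $R'$. So $R'$ is Koszul, and
\[
H_R(t)=\frac1{H_U(-t)}=\frac{(1-t^2)^z}{H_{U'}(-t)}=(1-t^2)^zH_{R'}(t).
\]
Since $R=R'/(f_1,\dots,f_z)$, this equality means that $f_1,\dots,f_z$ is a
regular sequence on $R'$, see \cite[Corollary 3.2]{St}. In particular
$\height I'=c-z$, and $R'$ has deviation $d$.

If $(*)$ holds, then $b\leq2d^2$ by Lemma~\ref{lem:star}, and therefore
\[
\mu(I')\leq 2d^2(4d^4+2d^2+4d^3+d)\leq22d^6 .\qedhere
\]
\end{proof}

We write $P_R(s,t)=\sum_{i,j}\beta_{i,j}^S(R)s^it^j$.

\begin{Corollary}
\label{cor:betti}
For each $d$ there is a finite set $\mathcal P_d$ of polynomials such that
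every Koszul algebra $R$ of deviation $d$ satisfying $(*)$ has
\[
P_R(s,t)=(1+st^2)^zP(s,t)\quad\text{for some $P\in\mathcal P_d$ and $z\geq0$.}
\]
In particular, $\pd_SR-c$ and $|\reg R-c|$ are bounded in terms of $d$.
\end{Corollary}

\begin{proof}
Take $R'$ as in Theorem~\ref{thm:main}. The tensor product of its minimal
resolution with the Koszul complex on $f_1,\dots,f_z$ is the minimal resolution
of $R$. So $P_R=(1+st^2)^zP_{R'}$.

By Ananyan and Hochster \cite{AH}, the projective dimension of an ideal
generated by quadrics is bounded in terms of their number. After factoring out
a maximal regular sequence of linear forms, we may thus assume that the number
of variables of $R'$ is bounded in terms of $d$. Then each $\beta_{i,j}(R')$ is
bounded, as one sees from the Koszul complex on the variables. Since
$\beta_{i,j}(R')=0$ for $j>2i$, see \cite{ACI}, there are finitely many
possibilities for $P_{R'}$. For the last statement, note that height,
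projective dimension and regularity all increase by $z$ from $R'$ to $R$.
\end{proof}

Avramov, Conca and Iyengar \cite[6.5]{ACI} ask whether
$\beta_i^S(R)\leq\binom gi$ for all Koszul algebras. We do not settle this, but
the inequalities pass from $R'$ to $R$. So in characteristic zero and deviation
$d$ it suffices to check them for $g\leq22d^6$.

\begin{Example}
The tensor product of $d$ copies of $K[x,y]/(x,y)^2$ is Koszul of deviation
$d$, with $3d$ equations. Its multiplicity $3^d$ is odd, so no regular quadric
can be split off. Hence $22d^6$ cannot be replaced by anything smaller than
$3d$.
\end{Example}

\begin{Question}
Does Theorem~\ref{thm:main} hold with $\mu(I')\leq3d$? For $d=1$ it does, by
\cite{Mas}.
\end{Question}

\section{Restrictions on the multiplicity}
\label{sec:multiplicity}

In this section we show that few numbers close to the B\'ezout bound $2^c$ are
multiplicities of Koszul algebras. No Cohen--Macaulay hypothesis is needed.

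\begin{Theorem}
\label{thm:sparse}
Consider the Koszul algebras $R$ that satisfy $(*)$.
\begin{enumerate}
\item[{\em (a)}] We have $e(R)/2^c=e'/2^{c'}$ for some integers $c'\leq22d^6$
and $1\leq e'\leq2^{c'}$. In particular, the largest odd divisor of $e(R)$ is
at most $2^{22d^6}$.
\item[{\em (b)}] For each $\delta>0$, the ratio $e(R)/2^c$ takes only finitely
many values in $[\frac12+\delta,1]$, as $R$ ranges over algebras of all
codimensions and deviations.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) In Theorem~\ref{thm:main} we have $e(R)=2^ze(R')$ and $c=c'+z$, where
$c'=\height I'\leq\mu(I')\leq 22d^6$. Since $I'$ contains a regular sequence of
$c'$ quadrics, $e'=e(R')$ is at most $2^{c'}$.

(b) By (a) it is enough to bound $d$ in terms of $\delta$. We may assume
$d\geq3$. Let $J$ be as in $(*)$. It has height $c$, so its radical is
$(x_1,\dots,x_c)$. Hence $e(R)$ is the number of monomials in $x_1,\dots,x_c$
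outside the ideal obtained from $J$ by setting $x_{c+1}=\dots=x_n=1$. If $J$
contained some $x_ix_j$ with $i\leq c<j$, we would get $e(R)\leq2^{c-1}$. So
the $d$ quadratic monomials of $J$ other than $x_1^2,\dots,x_c^2$ are the edges
of a graph $\Gamma$ on $\{1,\dots,c\}$, and $e(R)$ is at most the number of
independent sets of $\Gamma$.

Three edges without a common vertex form a triangle, a path, a path with two
edges and a disjoint edge, or a matching. The proportion of the vertex sets
containing none of the three edges is $\frac12$, $\frac12$, $\frac{15}{32}$ or
$\frac{27}{64}$, respectively. Therefore any three edges of $\Gamma$ have a
common vertex, and $\Gamma$ is a star together with isolated vertices. It has
$2^{c-1}+2^{c-1-d}$ independent sets, so $\delta\leq2^{-d-1}$.
\end{proof}

For a quadratic semigroup with $n$ minimal generators we have $c=n-1$ and
$e(\gr_\mm K[H])=e(H)$, and $\mu(I_H^*)=\mu(I_H)$ by \cite[Lemma 1.5]{HS}. We
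obtain the following.

\begin{Corollary}
\label{cor:semigroups}
Let $H$ be a Koszul numerical semigroup with $n$ minimal generators and $n-1+d$
minimal relations. Then the largest odd divisor of $e(H)$ is at most
$2^{22d^6}$. For each $\delta>0$ there is a finite set, independent of $n$ and
$d$, that contains $e(H)/2^{n-1}$ whenever this ratio is at least
$\frac12+\delta$.
\end{Corollary}

Example~\ref{ex:half} below shows that one cannot take $\delta=0$.

\section{Koszul semigroups and addition chains}
\label{sec:chains}

We now construct Koszul semigroups of prescribed multiplicity. In this section
$K$ is arbitrary.

\begin{Definition}
A {\em star chain} of length $r$ for $e$ is a sequence of integers
$1=q_0<q_1<\dots<q_r=e$ such that for every $i<r$ we have
$q_{i+1}=q_i+q_{\pi(i)}$ with $\pi(i)\leq i$.
\end{Definition}

\begin{Theorem}
\label{thm:chains}
Suppose that $e\geq2$ has a star chain of length $r$, and let $r+1\leq n\leq e$.
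Then there is a numerical semigroup $H$ of embedding dimension $n$ and
multiplicity $e$ whose tangent cone is Cohen--Macaulay and defined by quadratic
monomials. In particular, $H$ is Koszul.
\end{Theorem}

To a star chain we attach the graph $\Gamma$ on $\{0,\dots,r-1\}$ in which
$j<i$ are adjacent if $j\geq\pi(i)$.

\begin{Lemma}
\label{lem:chains}
Let $q_0,\dots,q_r$ be a star chain for $e$.
\begin{enumerate}
\item[{\em (a)}] For $k\leq r$, the map $T\mapsto\sum_{l\in T}q_l$ is a
bijection from the independent sets of $\Gamma$ contained in $\{0,\dots,k-1\}$
onto $\{0,\dots,q_k-1\}$. In particular, $\Gamma$ has $e$ independent sets.
\item[{\em (b)}] There are star chains for $e$ of all lengths from $r$ to
$e-1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) We use induction on $k$. An independent set with largest element $i$
consists of $i$ and an arbitrary independent subset of $\{0,\dots,\pi(i)-1\}$.
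These sets give each of the sums $q_i,\dots,q_i+q_{\pi(i)}-1=q_{i+1}-1$ once.

(b) Suppose $r<e-1$, and let $i$ be minimal with $q_{i+1}>q_i+1$. The chain
starts with $1,2,\dots,q_i$, and $1\leq q_{i+1}-q_i-1<q_i$. So inserting
$q_i+1$ gives a star chain of length $r+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
By Lemma~\ref{lem:chains}(b) we may assume $n=r+1$. Put $M=3^{r+1}$ and
\[
a_i=q_i+e\,(Mq_i-3^{i+1})\quad(0\leq i<r),\qquad
H=\langle e,a_0,\dots,a_{r-1}\rangle .
\]
We have $a_i>e$ and $a_0\equiv1\pmod e$. So $H$ is a numerical semigroup of
multiplicity $e$. We present $K[H]$ as a quotient of
$K[y,x_0,\dots,x_{r-1}]$, where $y$ corresponds to $e$ and $x_i$ to $a_i$. Let
\[
J=(x_ix_j:\ \pi(i)\leq j\leq i<r).
\]

We claim that $J\subset I_H^*$. Let $\pi(i)\leq j\leq i<r$. Then
$q_{i+1}\leq q_i+q_j<2e$. By Lemma~\ref{lem:chains}(a) we may write
$q_i+q_j=\varepsilon e+\sum_{l\in T}q_l$ with $\varepsilon\in\{0,1\}$ and $T$
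independent. Then $a_i+a_j=ke+\sum_{l\in T}a_l$, where
\[
k=\varepsilon(1+Me)-3^{i+1}-3^{j+1}+\sum_{l\in T}3^{l+1}.
\]
If $\varepsilon=1$, then $k\geq3$ by the choice of $M$. If $\varepsilon=0$,
then $\sum_{l\in T}q_l\geq q_{i+1}$, so $T$ contains some $l>i$, and
$k\geq3^{i+2}-2\cdot3^{i+1}\geq3$. In both cases the binomial
$x_ix_j-y^k\prod_{l\in T}x_l\in I_H$ has initial form $x_ix_j$.

The ideal $J$ is generated by the squares $x_i^2$ and the edges of $\Gamma$.
Hence $K[y,x_0,\dots,x_{r-1}]/J$ is free of rank $e$ over $K[y]$. It maps onto
$\gr_\mm K[H]$, which also has dimension one and multiplicity $e$. The kernel
has finite length, so it is zero. Thus $I_H^*=J$, and the $n$ generators of $H$
are minimal because $J$ contains no linear form.
\end{proof}

\begin{Corollary}
\label{cor:interval}
Let $\varepsilon>0$. If $n$ is large enough, then every integer $e$ with
\[
n\leq e\leq 2^{\,n-(1+\varepsilon)n/\log_2n}
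\]
is the multiplicity of a Koszul numerical semigroup of embedding dimension $n$.
\end{Corollary}

\begin{proof}
We use Brauer's chain \cite{Br}. Let $w\geq1$ with $2^w\leq e$, and let $e_0$
be the number formed by the first $w+1$ binary digits of $e$. Start with
$1,2,\dots,e_0$, and split the remaining digits into blocks of length $w$, the
last one possibly shorter. For each block, double once for each of its digits,
and then add the value of the block if it is not zero. This is a star chain for
$e$ of length at most $(1+\frac1w)\log_2e+2^{w+1}$. For
$w=\lfloor\log_2n-2\log_2\log_2n\rfloor$ and large $n$ the length is at most
$n-1$, and Theorem~\ref{thm:chains} applies.
\end{proof}

\begin{Example}
\label{ex:half}
For $0\leq j\leq n-2$, the chain $1,2,4,\dots,2^{n-2},2^{n-2}+2^j$ gives a
Koszul semigroup of embedding dimension $n$ and multiplicity $2^{n-2}+2^j$. So
all numbers $\frac12+2^{-k}$ with $k\geq1$ occur as ratios $e(H)/2^{n-1}$.
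\end{Example}

\section{Quadratic sets of points}
\label{sec:points}

In this section $K$ is algebraically closed. We call a finite set
$X\subset\PP^n$ {\em quadratic} if it spans $\PP^n$ and its ideal is generated
by quadrics. The local ring at the vertex of the cone over $X$ is then
Cohen--Macaulay of dimension one, embedding dimension $n+1$ and multiplicity
$|X|$, and it is quadratic in the sense of \cite[Section 1]{HS}. Thus
$n+1\leq|X|\leq2^n$.

\begin{Theorem}
\label{thm:points}
Let $e\geq2$ be an integer.
\begin{enumerate}
\item[{\em (a)}] For some $n$ there is a quadratic set of $e$ points in $\PP^n$
whose coordinate ring has deviation at most $25000$.
\item[{\em (b)}] If $n+1\leq e\leq2^{n-214}$, then there is a quadratic set of
$e$ points in $\PP^n$.
\end{enumerate}
\end{Theorem}

We have not tried to optimize the constants. Part (a) shows that
Theorems~\ref{thm:main} and~\ref{thm:sparse}(a) fail for quadratic algebras,
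whatever function of $d$ is put in place of $22d^6$.

By a {\em system} we mean a finite set $F\subset K[x_1,\dots,x_n]$ of
polynomials of degree $2$ without constant term. Let $X\subset K^n$ be its zero
set, and let $A$ be the quotient of $K[x_1,\dots,x_n]$ by the quadratic parts
of its elements. We say that $F$ is {\em tight of size $N$} if
$|X|=\dim_KA=N<\infty$. In general
\[
|X|\leq\dim_KK[x_1,\dots,x_n]/(F)\leq\dim_KA .
\]
So a tight system generates the ideal of $X$, and its quadratic parts generate
the corresponding ideal of forms of highest degree. Hence the homogenized
system generates the ideal of $X\subset\PP^n$, and $X$ is quadratic.

For a polynomial $p$, let $\rho(p)$ be the number of points of $X$ at which $p$
does not vanish, and let $\bar\rho(p)=\dim_KpA$. A linear form $u$ has {\em
rank} $a$ if $\rho(u)=\bar\rho(u)=a$.

For instance, a graph gives the system consisting of $x_i^2-x_i$ for its
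vertices and $x_ix_j$ for its edges. This system is tight, its size is the
number of independent sets, and the rank of $x_i$ is the number of independent
sets containing $i$.

\begin{Lemma}
\label{lem:block}
Let $F$ be tight of size $N$, and let $s$ and $u$ be linear forms, possibly
zero, of ranks $a$ and $r$. By adding four variables and four equations one
obtains a tight system of size $16N$ in which the last variable has rank
$10N+a+r$. The ranks of linear forms in the old variables are multiplied by
$16$.
\end{Lemma}

\begin{proof}
Suppose we add one variable $x$ and an equation $x^2-\lambda x=q$. Here $q$ is
a polynomial of degree at most $2$ in the old variables, without constant term,
and $\lambda\in K$ is chosen such that there are two distinct roots over each
point of $X$. One of these roots is zero exactly when $q$ vanishes at the
point. The algebra $A$ is replaced by $A\oplus Ax$ with $x^2=\bar q$, the
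quadratic part of $q$. So the new system is tight of twice the size. For $p$ in
the old variables, $\rho(p)$ and $\bar\rho(p)$ are doubled, and
\begin{equation}
\label{eq:rank}
\rho_{\mathrm{new}}(xp)=\rho(p)+\rho(qp),\qquad
\bar\rho_{\mathrm{new}}(xp)=\bar\rho(p)+\bar\rho(\bar qp).
\end{equation}

We add in this way, one after the other, variables $y,y',v,u'$ with
\[
y^2-y=0,\qquad y'^2-\lambda_1y'=s(y-1),\qquad
v^2-\lambda_2v=uy,\qquad u'^2-\lambda_3u'=vy'.
\]
Let $\rho_i$ refer to the system after $i$ steps. By \eqref{eq:rank},
\begin{align*}
\rho_4(u')&=8N+\rho_3(vy')=8N+\rho_2(y')+\rho_2(uyy'),\\
\rho_2(y')&=2N+\rho_1\bigl(s(y-1)\bigr)=2N+a,\\
\rho_2(uyy')&=\rho_1(uy)+\rho_1\bigl(usy(y-1)\bigr)=r .
\end{align*}
The same computation applies to $\bar\rho$, with $sy$ in place of $s(y-1)$ and
with $y^2=0$ in place of $y(y-1)=0$.
\end{proof}

Put $\kappa_m=(4\cdot16^m+2)/3$.

\begin{Lemma}
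\label{lem:digits}
Let $F$ be tight of size $D$, let $m\geq1$, and let $s_0,\dots,s_{m-1}$ be
linear forms of ranks $a_0,\dots,a_{m-1}$. By adding $4m+1$ variables and
$4m+2$ equations one obtains a tight system of size
\[
D\kappa_m-\sum_{j=0}^{m-1}a_j16^j .
\]
\end{Lemma}

\begin{proof}
Put $u_0=0$. For $j=0,\dots,m-1$ apply Lemma~\ref{lem:block} to $s_j$ and
$u_j$, and call the last new variable $u_{j+1}$. We get a tight system of size
$16^mD$ in which $u_m$ has rank $r=\sum_j16^j(10D+a_j)$. Now add a variable $z$
and the equations $z^2=z$ and $zu_m=0$. The new zero set consists of $X$ and a
copy of the zero set of $u_m$ in $X$. The new algebra is $A\oplus z(A/u_mA)$.
Both have size $2\cdot16^mD-r$, which is the stated number.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
For integers $\alpha_1,\dots,\alpha_t\in[1,21]$ consider the graph formed by
two cliques $\{w_1,\dots,w_{20}\}$ and $\{v_1,\dots,v_t\}$, where $v_i$ is
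joined to $w_j$ if $j\geq\alpha_i$. It has $21+\sum_i\alpha_i$ independent
sets, of which $\alpha_i$ contain $v_i$. We take $\alpha_i=i$ for $i\leq21$ and
use at most $180$ further vertices $v_i$. For each $D\in[252,4032]$ this gives
a tight system $F_D$ of size $D$, in at most $221$ variables, with linear forms
of all ranks $0,1,\dots,21$.

Suppose that $e>251\kappa_3$. Let $m\geq3$ be maximal with $e>251\kappa_m$, and
put $D=\lceil e/\kappa_m\rceil$. Since $\kappa_{m+1}\leq16\kappa_m$, we have
$252\leq D\leq4016$ and
\begin{equation}
\label{eq:size}
4m+8<\log_2e<4m+13 .
\end{equation}
The sums $\sum_{j<m}a_j16^j$ with $0\leq a_j\leq21$ take all integer values
from $0$ to
\[
\frac{21(16^m-1)}{15}=\kappa_m-1+\frac{16^m-16}{15}\geq\kappa_m-1+8m+26 .
\]
As $0\leq D\kappa_m-e\leq\kappa_m-1$, Lemma~\ref{lem:digits} applied to $F_D$
gives tight systems of all the sizes
\begin{equation}
\label{eq:sizes}
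e-k,\qquad 0\leq k\leq8m+26 .
\end{equation}
They all have the same number $n_0\leq4m+222<\log_2e+214$ of variables, and at
most $n_0+\binom{221}2+1<n_0+25000$ equations.

(a) If $e>251\kappa_3$ we take $k=0$ in \eqref{eq:sizes}. Otherwise $e<2^{21}$.
Doubling and adding $1$ gives a star chain for $e$ of length at most
$2\log_2e<42$, and we use the system of its graph.

(b) If $n\geq2\log_2e$, then by Lemma~\ref{lem:chains} there is a star chain
for $e$ of length $n$, and we again use its graph. Otherwise
$\log_2e+214\leq n<2\log_2e$. Then $e>251\kappa_3$, and $k=n-n_0$ satisfies
$0\leq k\leq8m+26$ by \eqref{eq:size}. Take the system of size $e-k$ from
\eqref{eq:sizes}. Adding a variable $t$ with the equations $t^2=t$ and $tx=0$,
for all earlier variables $x$, adds one point to $X$ and one basis element to
$A$. Doing so $k$ times gives a tight system of size $e$ in $n$ variables.
\end{proof}

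\begin{Example}
Apply Lemma~\ref{lem:digits} to the system $\{x^2-x\}$, with all
$s_j\in\{0,x\}$. For $n=4m+2$ we obtain quadratic sets in $\PP^n$, defined by
$n+1$ quadrics, of $2^m$ different cardinalities, all larger than
$\frac{13}{20}2^n$. So Theorem~\ref{thm:sparse}(b) fails without the Koszul
hypothesis, already for almost complete intersections.
\end{Example}

The rings in Theorem~\ref{thm:points} are reduced, but they are not domains.
This leaves the following open.

\begin{Question}
Is there a constant $\gamma>0$ such that every integer in $[n,\gamma2^n]$ is
the multiplicity of a quadratic numerical semigroup of embedding dimension $n$?
\end{Question}

\end{document}
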